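\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\sgn}{\operatorname{sgn}}

\title{On the Maximal Branches of Non-Abelian\\ Elliptic Chern-Simons Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute exactly the Hilbert series of the maximal branches of circular
Chern-Simons quiver theories realized by D3-branes and any number of
$(q,1)$5-branes. For an explicit class of ranks and levels, we prove that the
branch limit of the superconformal index equals, flux sector by flux sector,
the monopole formula of a circular quiver without Chern-Simons terms. We also
find a necessary and sufficient condition for the flux sum to converge. The
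class contains all ${\cal N}=3$ theories of this type with equal ranks. Up to
Giveon-Kutasov duality it also contains all good theories with two kinds of
fivebranes and arbitrary ranks, for which we give both magnetic quivers in
closed form. This establishes the conjectured magnetic quiver description of
these theories at the level of Hilbert series. The main step is a non-abelian
Gauss law bound on dressed monopole operators. The same method gives a product
formula, for any number of M2-branes, in terms of the fourfold of Imamura and
Kimura.
\end{abstract}

\section{Introduction}

Chern-Simons theories with extended supersymmetry \cite{GW1,HLLLP,ABJM}
describe M2-branes in many backgrounds. A large family of them, the elliptic
models, lives on D3-branes that wrap a circle and intersect fivebranes of
charges $(q_I,1)$. Imamura and Kimura \cite{IK} studied the abelian models on
the branch where no bifundamental field vanishes. Assuming a flux quantization
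rule, they found an orbifold $\CC^4/\Gamma$ for two kinds of fivebranes and a
nontoric fourfold for more kinds. For $N$ D3-branes this branch is the $N$th
symmetric product of a hyperk\"ahler cone \cite{JT,CMZ}.

There is also one \emph{maximal branch} for each kind of fivebrane, on which
D3-brane segments slide along the fivebranes of that kind. These branches
receive quantum corrections. Assel determined them for abelian theories
\cite{Assel}. Cremonesi, Mekareeya and Zaffaroni found instanton moduli spaces
in ${\cal N}=4$ models with equal ranks \cite{CMZ}, and other special families
were studied through the superconformal index \cite{NY,HNO,LXY}.

Marino and Sperling \cite{MS} conjectured that every maximal branch is the
Coulomb branch of a \emph{magnetic quiver}, which they read off from the
branes, and they tested this against the index in examples. The proposal was
developed further in Refs.~\cite{Santilli,MPS}. Comi, Garavaglia, Harding and
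Mekareeya \cite{CGHM} extended the relevant limit of the index to ${\cal N}=3$
theories and evaluated it in many examples. They left the existence of the
limit to be decided case by case. To our knowledge, neither the magnetic quiver
nor a convergence criterion has been derived from the field theory for general
non-abelian quivers.

Our aim is to derive both. The difficulty comes from unequal ranks. The limit
sends a fugacity $v$ to zero, but once the rank jumps by two or more across a
fivebrane, bare monopoles can carry arbitrarily negative powers of $v$. The
limit then cannot be taken under the integral, and excited modes on the sphere
must be kept. We prove that gauge invariance always costs more powers of $v$
than these monopoles gain.

In \S\ref{brane.sec} we define the theories, the index, and a class of
\emph{admissible} ranks and charges. In \S\ref{moduli.sec} we prove the main
result: for admissible data the limit is the monopole formula (\ref{main}) of
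the quiver (\ref{MQ}), and the flux sum converges exactly when that formula
does. In \S\ref{dual.sec} we show that every good theory with two kinds of
fivebranes has an admissible dual, and obtain its magnetic quivers
(\ref{closed}) for any ranks, level and order of the fivebranes. In
\S\ref{more.sec} we add flavors and recover the fourfolds of Ref.~\cite{IK}.
We describe what remains open in \S\ref{disc.sec}.

\section{Brane configuration and index}\label{brane.sec}

Place fivebranes $I=1,\ldots,n$ of charges $(q_I,1)$, not all equal, around a
circle, with $N_I\ge0$ D3-branes between $I$ and $I+1$. The gauge group is
$\prod_IU(N_I)$, and a vanishing rank gives a linear quiver. The levels and the
rank jumps are
\begin{equation}
k_I=q_{I+1}-q_I,\qquad d_I=N_I-N_{I-1}.
\end{equation}
Node $I$ has an adjoint chiral multiplet $\Phi_I$. Fivebrane $I$ gives
bifundamental chiral multiplets $X_I,Y_I$ between nodes $I-1$ and $I$.

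Choose one kind of fivebrane, and shift all charges so that this kind has
$q=0$. We call these $n_A$ fivebranes A-branes. The other $n_B$ fivebranes are
B-branes, and their charges need not be equal. We study the maximal branch
associated with the A-branes, the A-branch.

\subsection{Index}

Let $x=uv$ be the usual fugacity of the index. We give $X_I,Y_I$ the weight
$y_I$ and $\Phi_I$ the weight $x^2/(y_Iy_{I+1})$, where
\begin{equation}
y_I=v\quad(I\in A),\qquad y_I=u\quad(I\in B).
\label{weights}
\end{equation}
With two kinds of fivebranes the theory has ${\cal N}=4$ supersymmetry
\cite{IK2}. Then $u/v$ is the fugacity of the axial symmetry, and the limit
$v\to0$ is the Hilbert series of the A-branch \cite{RW}. With more kinds, $u/v$
is an auxiliary fugacity, and the identification of the limit with the Hilbert
series is the prescription of Ref.~\cite{CGHM}. The results of
\S\ref{moduli.sec} are identities for the index and do not depend on this
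interpretation.

For an integer vector we write $|\lambda|=\sum_i|\lambda_i|$, and for a number
$a_+=\max(a,0)$. For fluxes $\mm\in\ZZ^N$ and $\mm'\in\ZZ^{N'}$ define
\begin{equation}
E(\mm,\mm')=\sum_{i,j}|m_i-m'_j|-\sum_{i<j}|m_i-m_j|-\sum_{i<j}|m'_i-m'_j|,
\end{equation}
and put $E_I=E(\mm_{I-1},\mm_I)$. The index \cite{Kim,IY} is the sum, over
fluxes modulo permutations, of
\begin{equation}
{\cal I}_\mm=u^{\sum_{I\in A}E_I}\,v^{\sum_{I\in B}E_I}
\oint d\mu_\mm(z)\,G(z)\prod_{I,i}\big(\zeta_Iz_{Ii}^{k_I}\big)^{m_{Ii}} .
\label{index}
\end{equation}
Here $d\mu_\mm$ is the Haar measure of the unbroken group
$\prod_{I,m}U(r_{I,m})$, where $r_{I,m}$ is the multiplicity of the integer $m$
in $\mm_I$. Convention-dependent signs are absorbed in the topological
fugacities $\zeta_I$. The function $G$ has a factor $1-x^{|m-m'|}z/z'$ for each
broken root, and a factor
\begin{equation}
\prod_{p\ge0}\frac{1-y^{-1}x^{|m-m'|+2p+2}\,z'/z}{1-y\,x^{|m-m'|+2p}\,z/z'}
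\end{equation}
for each component of a chiral multiplet of weight $y$. In both cases $(z,m)$
and $(z',m')$ are the holonomies and fluxes of the two gauge indices. The one
baryonic fugacity can be assigned to an A-brane. It then drops out of the
limit, and we omit it.

We split $G=G_0G_+$, where $G_0$ collects the factors independent of $v$. Define
\begin{equation}
K(z,w)=\prod_{i,j}\frac1{(1-uz_i/w_j)(1-uw_j/z_i)},\qquad
P(z)=\prod_{i,j}\frac1{1-u^2z_i/z_j}.
\end{equation}
The factor $G_0$ couples only variables with the same flux $m$. For each $m$ it
contains $K$ for each B-brane, $P$ for each node between two A-branes, and
$P^{-1}$ for each node between two B-branes. Every factor of $G_+$ has the form
\begin{equation}
(1-u^av^c\,z/z')^{\pm1},\qquad a\ge0,\quad c\ge\max(1,|m-m'|).
\label{modes}
\end{equation}

\subsection{Admissible configurations}

The A-branes cut the circle into \emph{blocks} $b=1,\ldots,n_A$. Inside one
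block we label the B-branes by $j=1,\ldots,\ell$ and the nodes by
$j=0,\ldots,\ell$, and set $q_0=q_{\ell+1}=0$. We call the configuration
\emph{admissible} if there is an $\alpha\in[0,1]$ such that every block
satisfies the following two conditions.
\begin{itemize}
\item[(A1)] The ranks $N_0,\ldots,N_\ell$ first weakly decrease and then weakly
increase. Either part may be absent.
\item[(A2)] There are concave functions $g_0\le g_1\le\cdots\le g_{\ell+1}$ on
$\mathbb R$, with slopes in $[\alpha-1,\alpha]$, such that
$g_0(0)=g_{\ell+1}(0)=0$ and $g_j(q_j)=d_j$ for $1\le j\le\ell$.
\end{itemize}
Condition (A2) implies $|d_j|\le|q_j|$. The jumps at the A-branes are
unrestricted.

Two cases matter most. First, if the rank does not jump at any B-brane, we can
take $g_j=0$. Thus all equal-rank theories are admissible, for any charges, any
order of the fivebranes and any choice of the kind A. Second, a block satisfies
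both conditions if
\begin{equation}
q_j>0,\qquad \alpha-1\le\frac{d_1}{q_1}\le\cdots\le\frac{d_\ell}{q_\ell}\le\alpha .
\label{slopes}
\end{equation}
To see this, take $g_j(q)=\min(\alpha q,\,d_jq/q_j)$, $g_0=g_1$ and
$g_{\ell+1}=g_\ell$.

\section{Moduli space}\label{moduli.sec}

Throughout this section the configuration is admissible. We compute the power
of $v$ carried by a bare monopole, bound the power needed to dress it, and then
evaluate the sectors that survive.

\subsection{Bare monopoles}

Consider fluxes $\mm,\mm'$ on the two sides of a fivebrane with jump $d=N'-N$.
Let $\delta_m$ be the multiplicity of $m$ in $\mm'$ minus that in $\mm$. For
$t\ge1$ put
\begin{equation}
f_t=\sum_{m\ge t}\delta_m,\qquad f_{-t}=\sum_{m\le-t}\delta_m .
\end{equation}
The distance between two integers is the number of half-integers between them.
Suppose that $p$ entries of $\mm$ and $p'$ entries of $\mm'$ lie above
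$t-\frac12$. This half-integer contributes
\[
p(N'-p')+p'(N-p)-p(N-p)-p'(N'-p')=f_t(f_t-d)
\]
to $E$. In the same way $-t+\frac12$ contributes $f_{-t}(f_{-t}-d)$. Hence
\begin{equation}
E(\mm,\mm')=\sum_{t\ne0}f_t^2-d\sum_m|m|\,\delta_m
=\sum_{t\ne0}f_t^2-d\,\big(|\mm'|-|\mm|\big).
\label{E}
\end{equation}
For $|d|\ge2$ this is unbounded below.

\subsection{F-term conditions}

The factors $P^{-1}$ in $G_0$ represent F-term conditions. We combine them with
the kernels $K$ into an operator. Let $R_r$ be the space of symmetric Laurent
polynomials in $r$ variables with coefficients in $\CC[u]$. It has a basis of
orbit sums $O_\lambda$ of the monomials $z^\lambda$, with
$\lambda_1\ge\cdots\ge\lambda_r$. For $\psi\in R_r$ and
$w=(w_1,\ldots,w_{r'})$ define
\begin{equation}
(T\psi)(w)=P(w)^{-1}\oint d\mu_r(z)\,K(z,w)\,\psi(z),
\end{equation}
where $d\mu_r$ is the Haar measure of $U(r)$. We put $\delta=r'-r$.

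Let us first show that $T$ maps $R_r$ to $R_{r'}$. If $\psi$ is the character
of a representation $V$, the integral is the graded character of
$(\CC[X,Y]\otimes V)^{GL(r)}$. This is a finitely generated module over the
ring of invariants, which is generated by the entries of the $r'\times r'$
meson matrix. By Hilbert's syzygy theorem the module has a finite
$GL(r')$-equivariant free resolution over the polynomial ring in these entries.
That polynomial ring has character $P(w)$, so $T\psi\in R_{r'}$. For $r\ge r'$
the mesons obey no relations, and so
\begin{equation}
T1=1\qquad(r\ge r').
\label{T1}
\end{equation}
The operator $T$ also preserves the total degree and commutes with inversion of
all variables.

Next we bound the exponents. We claim that if $w^\nu$ occurs in $TO_\lambda$,
then for every integer $c$
\begin{equation}
\sum_j(\nu_j-c)_+\le\sum_i(\lambda_i-c)_++\delta\,(-c)_++\tfrac14(\delta_+)^2 .
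\label{major}
\end{equation}
Take first $c\ge0$. Let $S=\{j:\nu_j>c\}$, with $s$ elements. Choose generic
$u\in(0,1)$ and generic $w_j$ on the unit circle, and continue
$w_j\to\Lambda w_j$ for $j\in S$ from $\Lambda=1$ to large $\Lambda$. Then
$TO_\lambda$ is a Laurent polynomial in $\Lambda$ of degree at least
$\sum_{j\in S}\nu_j$.

During the continuation the simple poles $z_i=u\Lambda w_j$ $(j\in S)$ cross
the unit circle. The integral becomes a sum of terms in which $p$ variables sit
at these poles and $r-p$ variables stay on the unit circle. The Haar measure
vanishes when two variables coincide, so the $p$ poles are distinct and
$p\le s$. At large $\Lambda$ the four factors grow at most with the following
exponents:
\[
\begin{array}{c|c|c|c}
O_\lambda&d\mu_r&K&P^{-1}\\ \hline
\lambda_1+\cdots+\lambda_p&p(r-p)&-p(r'-s)-(r-p)s&s(r'-s)
\end{array}
\]
With $f=s-p\ge0$, their sum is
\begin{equation}
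\lambda_1+\cdots+\lambda_p+f(\delta-f).
\label{growth}
\end{equation}
For some $p$ we therefore have
\[
\sum_{j\in S}(\nu_j-c)\le\sum_{i\le p}(\lambda_i-c)-cf+f(\delta-f)
\le\sum_i(\lambda_i-c)_++\tfrac14(\delta_+)^2 .
\]
This is (\ref{major}) for $c\ge0$. For $c<0$, apply this result to
$(-\nu,-\lambda,-c)$, and use $a_+=(-a)_++a$ together with
$\sum_j\nu_j=\sum_i\lambda_i$.

Now let $h$ be a convex function whose slopes lie in an interval of length one.
Define $\deg_h\psi$ as the maximum of $\sum_ih(\lambda_i)$ over the monomials
$z^\lambda$ in $\psi$. On any finite range of integers, $h(n)$ is an affine
function plus $\sum_ca_c(n-c)_+$, with $a_c\ge0$ and $\sum_ca_c\le1$. Summing
(\ref{major}) with the weights $a_c$ gives
\begin{equation}
\deg_hT\psi\le\deg_h\psi+\delta\,h(0)+\tfrac14(\delta_+)^2 .
\label{degT}
\end{equation}

For $r=r'$, (\ref{major}) says that $T$ is triangular in the dominance order.
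To find the diagonal entries, split $\lambda$ into its $s$ positive parts
$\lambda^+$ and the rest $\lambda'$, and rescale $w_S=(w_1,\ldots,w_s)$. By
(\ref{growth}), only $p=s$ contributes to the leading power
$\Lambda^{|\lambda^+|}$. In that term the factors of $d\mu_rKP^{-1}$ involving
only large variables cancel exactly. The product of those linking a large
variable to one of order unity tends to $1$. The leading coefficient is thus
$O_{\lambda^+}(uw_S)\,(TO_{\lambda'})(w_{s+1},\ldots,w_r)$. Treating the
negative parts in the same way after inversion, and using (\ref{T1}) for the
zero parts, we obtain
\begin{equation}
TO_\lambda=u^{|\lambda|}O_\lambda+(\mbox{lower terms})\qquad(r=r').
\label{diag}
\end{equation}
Nothing lies below a constant weight, so for $\det=\prod_iz_i$ we have
$T\det^p=u^{r|p|}\det^p$.

\subsection{Gauge invariance}

Expand $G_+$ in $v$. Each coefficient is a finite sum of products of orbit
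sums, one for each node and each flux value. For each such product the integral
in (\ref{index}) factorizes over the blocks and over the flux values.

Fix a block and a value $m$. Write $r_j=r_{j,m}$ and $\delta_j=r_j-r_{j-1}$,
and let $W_j$ be the orbit sum inserted at node $j$. The corresponding factor is
\begin{equation}
Z_m[W]=\oint d\mu_{r_\ell}\,P\,\Psi_\ell,\qquad
\Psi_0=W_0\,{\det}^{mq_1},\qquad
\Psi_j=W_j\,{\det}^{m(q_{j+1}-q_j)}\,T\Psi_{j-1}.
\label{chain}
\end{equation}
This formula includes the case $\ell=0$. To an exponent $\beta$ of a variable
with flux $m$ we assign the cost
\begin{equation}
C_m(\beta)=\max\{\alpha\sgn(m)\beta,\ (\alpha-1)\sgn(m)\beta\},
\end{equation}
with $C_0=0$. The cost is nonnegative and subadditive. Let $C_m[W]$ be the
total cost of the exponents of $W_0,\ldots,W_\ell$.

Suppose that $m\ne0$ and $Z_m[W]\ne0$. Using (A2), define
\begin{equation}
h_j(n)=-|m|\,g_j(q_j-n/m),\qquad j=0,\ldots,\ell+1 .
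\end{equation}
These functions are convex, with slopes in $\sgn(m)[\alpha-1,\alpha]$. We have
$h_0(0)=h_{\ell+1}(0)=0$, and $h_j(0)=-|m|d_j$ for the other $j$. The bound on
the slopes and the inequality $g_j\le g_{j+1}$ give
\[
h_j(n+\beta)\le h_j(n)+C_m(\beta),\qquad
h_{j+1}\big(n+m(q_{j+1}-q_j)\big)\le h_j(n).
\]
Hence, for any $\psi$,
\[
\deg_{h_{j+1}}\big(W_j\,{\det}^{m(q_{j+1}-q_j)}\psi\big)
\le\deg_{h_j}\psi+(\mbox{cost of }W_j).
\]
We start from $\deg_{h_0}1=0$ and use this inequality and (\ref{degT})
alternately. The result is
\[
\deg_{h_{\ell+1}}\Psi_\ell\le C_m[W]
-\sum_{j=1}^\ell\Big(|m|d_j\delta_j-\tfrac14(\delta_j)_+^2\Big).
\]
Since $Z_m[W]\ne0$, the polynomial $\Psi_\ell$ contains a monomial of total
degree zero. By convexity the left-hand side is then at least
$r_\ell h_{\ell+1}(0)=0$. We conclude that
\begin{equation}
C_m[W]\ge\sum_{j=1}^\ell\Big(|m|d_j\delta_j-\tfrac14(\delta_j)_+^2\Big).
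\label{gauss}
\end{equation}

This cost must be paid in powers of $v$. The monomial $z/z'$ in (\ref{modes})
costs at most $C_m(1)+C_{m'}(-1)$. This is at most $1$ if $mm'\ge0$, and at
most $2\le|m-m'|$ if $mm'<0$. By subadditivity, the total cost of any monomial
in $G_+$ is at most its power of $v$.

Now suppose that ${\cal I}_\mm$ contains the power $v^\kappa$. We sum
(\ref{gauss}) over the blocks and over $m\ne0$, and add the bare contribution
(\ref{E}). The terms proportional to the jumps cancel, leaving
\[
\kappa\ge\sum_{J\in B}\Big(\sum_{t\ne0}f_{J,t}^2
-\tfrac14\sum_{m\ne0}(\delta_{J,m})_+^2\Big).
\]
For $m\ge1$ we have $\delta_m=f_m-f_{m+1}$, so
$(\delta_m)_+^2\le2(f_m)_+^2+2(-f_{m+1})_+^2$. The case $m\le-1$ is analogous.
Thus $\sum_{m\neq0}(\delta_m)_+^2\le2\sum_tf_t^2$, and we arrive at the key bound
\begin{equation}
\kappa\ \ge\ \frac12\sum_{J\in B}\sum_{t\ne0}f_{J,t}^2 .
\label{bound}
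\end{equation}
No sector contains a negative power of $v$. A sector survives at $v=0$ only if,
in each block, all nodes have the same nonzero fluxes with the same
multiplicities. So far we have not used (A1).

\subsection{Hilbert series}

Let $M_b$ be the smallest rank in block $b$. Write the ranks of its first and
last nodes as $M_b+D_b^-$ and $M_b+D_b^+$. By (A1),
$D_b^-+D_b^+=\sum_{J\in b}|d_J|$, where the sum runs over the B-branes in the
block.

By (\ref{bound}), the surviving sectors are labeled by fluxes
$\nn_b\in\ZZ^{M_b}$ modulo permutations. Each node of block $b$ carries $\nn_b$
padded with zeros. In these sectors $E_J=0$ for all $J\in B$, so at $v=0$ we
may set $G_+=1$. Let $r_{b,m}$ be the multiplicity of $m$ in $\nn_b$. The
invariants of one $r\times r$ matrix are counted by
\[
\oint d\mu_r\,P=\frac1{(u^2;u^2)_r},\qquad (u^2;u^2)_r=\prod_{i=1}^r(1-u^{2i}).
\]

For $m\ne0$ all ranks in (\ref{chain}) equal $r_{b,m}$. At the $j$th B-brane
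$T$ acts on $\det^{mq_j}$, and (\ref{diag}) gives
\begin{equation}
Z_m[1]=\frac{u^{\,r_{b,m}|m|\sum_{J\in b}|q_J|}}{(u^2;u^2)_{r_{b,m}}}.
\label{Zm}
\end{equation}
For $m=0$ there are no determinants, and the ranks differ from the $N_j$ by a
constant. We integrate from both ends of the block toward a node of smallest
rank. By (A1), each step is an instance of (\ref{T1}). What remains is
$\oint d\mu\,P$ at that node, so (\ref{Zm}) also holds for $m=0$.

Finally, padding with zeros changes $d$ in (\ref{E}) but not the $f_t$. The
A-brane between blocks $b-1$ and $b$ therefore has
\begin{equation}
E_I=E(\nn_{b-1},\nn_b)-(D_b^--D_{b-1}^+)\big(|\nn_b|-|\nn_{b-1}|\big).
\label{EA}
\end{equation}
Collecting the coefficient of $|\nn_b|$ from (\ref{Zm}) and (\ref{EA}), we are
led to the data
\begin{equation}
M_b=\min_{I\in b}N_I,\qquad
F_b=\sum_{J\in b}\big(|q_J|-|d_J|\big)+D_{b-1}^++D_{b+1}^-\ \ge0 .
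\label{MQ}
\end{equation}
Put $\xi_b=\prod_{I\in b}\zeta_I$. We have proved that, \emph{for every
admissible configuration, sector by sector,}
\begin{equation}
\boxed{\ \sum_\mm{\cal I}_\mm\Big|_{v=0}
=\sum_{\nn}u^{2\Delta(\nn)}\prod_{b=1}^{n_A}
\frac{\xi_b^{\sum_in_{bi}}}{\prod_m(u^2;u^2)_{r_{b,m}}}\ }
\label{main}
\end{equation}
where
\begin{equation}
2\Delta(\nn)=\sum_b\big[E(\nn_{b-1},\nn_b)+F_b|\nn_b|\big].
\end{equation}

The right-hand side is the monopole formula \cite{CHZ} of the circular
${\cal N}=4$ quiver with gauge group $\prod_bU(M_b)$, with $F_b$ flavors at
node $b$, and without Chern-Simons terms. When it converges, it is the Hilbert
series of the Coulomb branch of this quiver \cite{BFN}, which is a Cherkis bow
variety \cite{NT}.

The data (\ref{MQ}) have a brane interpretation in the spirit of
Ref.~\cite{MS}. A B-brane acts as $|q_J|$ D5-branes. On $|d_J|$ of them one
D3-brane ends, and these become flavors after crossing the neighboring A-brane.

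\subsection{Convergence}

We say that the flux sum \emph{converges} if, for any $a_0$ and $\kappa$, only
finitely many sectors contain a term $u^av^\kappa$ with $a\le a_0$. In that
case the index is a power series in $v$ whose coefficients are Laurent series
in $u$, and its limit is (\ref{main}). If $\Delta(\nn)\le0$ for some
$\nn\neq0$, the multiples of $\nn$ violate this condition at $\kappa=0$. Let us
show that there is no other source of divergence.

Consider a term $u^av^\kappa$ in ${\cal I}_\mm$. Let $\nn_b$ be the flux at a
fixed node of smallest rank in block $b$. We write $O(\kappa)$ for quantities
bounded by $\kappa$ times a constant that depends only on the quiver. By
(\ref{bound}), $\sum_{J,t}|f_{J,t}|\le2\kappa$. Up to permutations, the flux at
each node of the block therefore differs from the padded $\nn_b$ by a vector of
norm at most $2\kappa$. This has three consequences:
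\begin{itemize}
\item Only finitely many $\mm$ occur for given $\nn$ and $\kappa$.
\item The exponents $E_I$ of the A-branes equal (\ref{EA}) up to $O(\kappa)$.
\item The exponents $E_J$ of the B-branes are $O(\kappa)$, so only monomials of
$G_+$ with exponents $O(\kappa)$ contribute.
\end{itemize}

Take the $j$th B-brane of block $b$. Rescale by a common factor all variables
with $m>0$ on the nodes $0,\ldots,j-1$. The Chern-Simons factor has degree
$q_j\rho+O(\kappa)$ under this rescaling, where $\rho$ is the sum of the
positive entries of $\nn_b$. In $d\mu_\mm G_0$, only the kernels $K$ of this
B-brane with $m>0$ are not invariant. They must therefore supply at least
$|q_j|\rho-O(\kappa)$ powers of $u$. The same argument applies to $m<0$.
Different B-branes and signs involve different kernels, and $G$ has no negative
powers of $u$. Adding the contributions gives
\begin{equation}
a\ge2\Delta(\nn)-O(\kappa).
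\end{equation}
The function $\Delta$ is linear on each of finitely many rational cones. If it
is positive on all nonzero fluxes, it is bounded below by a positive multiple
of $\sum_b|\nn_b|$. We conclude that \emph{the flux sum converges if and only if
$\Delta(\nn)>0$ for all $\nn\ne0$}.

There is a simple sufficient condition. By (\ref{E}),
\begin{equation}
2\Delta=\sum_b\Big[\sum_{t\ne0}f_t(\nn_{b-1},\nn_b)^2+\epsilon_b|\nn_b|\Big],\qquad
\epsilon_b=F_b+M_{b-1}+M_{b+1}-2M_b .
\label{excess}
\end{equation}
We have $\sum_b\epsilon_b=\sum_{J\in B}|q_J|>0$. If all the $f_t$ vanish, the
$|\nn_b|$ are all equal. Hence the flux sum converges whenever all
$\epsilon_b\ge0$.

\section{Hanany-Witten dual}\label{dual.sec}

We now take two kinds of fivebranes, $q_I\in\{0,k\}$ with $k>0$, in any order
and with any ranks. We use one additional input, the standard duality
\cite{HW,GK} that exchanges adjacent A- and B-branes. It replaces the rank $N$
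between them by
\begin{equation}
N_L+N_R-N+k,
\label{HWmove}
\end{equation}
where $N_L$ and $N_R$ are the neighboring ranks. If a negative rank is
produced, the theory has no supersymmetric vacuum.

Unroll the circle, so that the blocks $b$ and the B-branes $J$ are labeled by
integers. To a B-brane in block $b(J)$ assign the linking number
\begin{equation}
L_J=d_J+k\,b(J).
\end{equation}
It is invariant under (\ref{HWmove}), because moving a B-brane one block to the
left raises $d_J$ by $k$. Choose any node of block $b$, let $N$ be its rank,
and define
\begin{equation}
\boxed{\ \begin{aligned}
M_b&=N-\sum_{J\ {\rm right}}(kb-L_J)_+-\sum_{J\ {\rm left}}(L_J-kb)_+,\\
F_b&=\sum_J\big(k-|L_J-kb|\big)_+ .
\end{aligned}\ }
\label{closed}
\end{equation}
Here left and right refer to the position of $J$ relative to the chosen node.
The sums are finite because $L_{J+n_B}=L_J+kn_A$.

Crossing a B-brane inside the block changes $N$ by $L_J-kb$, so $M_b$ does not
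depend on the chosen node. A move (\ref{HWmove}) leaves at least one node of
each block untouched, so $M_b$ and $F_b$ are duality invariants. Note also that
every rank in block $b$ is at least $M_b$, in every duality frame.

Suppose that
\begin{equation}
L_J\le L_{J+1}\quad\mbox{for all }J,\qquad M_b\ge0\quad\mbox{for all }b.
\label{ordered}
\end{equation}
Then we can move each B-brane to the block $\lfloor L_J/k\rfloor$, without
exchanging two B-branes and without meeting a negative rank. In the resulting
frame every block has $0\le d_1\le\cdots\le d_\ell<k$. This frame is admissible
by (\ref{slopes}) with $\alpha=1$. In it, $M_b$ is the first and smallest rank
of block $b$, and
\[
F_b=\sum_{J\in b}(k-d_J)+\sum_{J\in b-1}d_J .
\]
Thus (\ref{closed}) agrees with (\ref{MQ}).

Let us check that this covers every theory that is good in the sense of
Ref.~\cite{GW2}. In such a theory no duality frame has a negative rank, or a
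node of level zero with $N_f<2N_c$. If $n_B\ge2$, we can make the B-branes $J$
and $J+1$ adjacent, and the node between them has $N_f-2N_c=L_{J+1}-L_J$. If
$n_B=1$, this difference is $kn_A$. So the $L_J$ are ordered. The $M_b$ are
then ranks in the frame constructed above, so they are nonnegative, and
(\ref{ordered}) holds.

For convergence, note that (\ref{MQ}) gives $\epsilon_b=k\ell+d_R-d_L$, where
$d_L$ and $d_R$ are the jumps at the A-branes bounding the block. This
combination is also duality invariant. If $n_A\ge2$, it equals $N_f-2N_c$ in a
frame where the block contains no B-brane. If $n_A=1$, it equals $kn_B$. Thus
$\epsilon_b\ge0$ in a good theory.

We conclude that \emph{in every good theory with two kinds of fivebranes, the
Hilbert series of the A-branch is (\ref{main}) with the data (\ref{closed}).}
The B-branch follows by exchanging the two kinds. The replacement
$q_I\to k-q_I$ reverses all levels, and in the index this is undone by
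$\mm\to-\mm$.

As a check, consider the model $U(N)_k\times U(N+d)_{-k}$ with $n_A=n_B=1$ and
$d\ge0$ \cite{ABJ}. We find $F=k$ and $M=N-\sum_{p\ge1}(d-pk)_+$. The Coulomb
branch of this quiver is ${\rm Sym}^M(\CC^2/\ZZ_k)$, and $M$ is the rank at the
end of the known duality cascade \cite{AHHO}. For a longer example, take the
order ABBA and the gauge group
\[
U(N)_k\times U(N+d_1)_0\times U(N+d_1+d_2)_{-k}\times U(N')_0,\qquad
0\le d_1\le d_2\le k .
\]
The magnetic quiver has ranks $(N,N')$ and flavors $(2k-d_1-d_2,\ d_1+d_2)$.

\section{Further generalization}\label{more.sec}

D5-branes can be included in \S\ref{moduli.sec} as fundamental hypermultiplets
of weight $v$. One such multiplet at node $I$ multiplies (\ref{index}) by
$u^{|\mm_I|}$. Its modes belong to $G_+$, and each costs at most $1$. The
derivation is unchanged, and each D5-brane in block $b$ raises $F_b$ by one.

The operator $T$ also gives the fourfold probed by mobile M2-branes. Index
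limits for this branch were studied in Ref.~\cite{CGHM}, mainly for abelian
quivers. Take $N_I=N$ and arbitrary charges, and replace (\ref{weights}) by
$y_I=u$ for all $I$. Let $H_N$ be the sum of the $v^0$ terms of all sectors.

Now every $E_I=\sum_tf_{I,t}^2$ is a power of $v$, so only sectors with the
same flux at all nodes contribute. For a flux value $m$ of multiplicity $r$,
the chain (\ref{chain}) closes into a loop. At each order in $u$ its kernel is
a finite sum of products of characters. By orthogonality of characters, the
integral is the trace over $R_r$ of
\[
{\det}^{mk_n}\,T\cdots{\det}^{mk_1}\,T .
\]
This operator is triangular by (\ref{diag}). Label the weight entering the
fivebrane $I$ as $(e_i+mq_I)_{i=1}^r$. The trace is then the sum of
$\prod_iu^{\sum_I|e_i+mq_I|}$ over $e_1\ge\cdots\ge e_r$. Combining all values
of $m$, we obtain a sum over unordered $N$-tuples of pairs $(m,e)$. With
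$\xi=\prod_I\zeta_I$ and $H_0=1$,
\begin{equation}
\sum_{N\ge0}\tau^NH_N=\prod_{(m,e)\in\ZZ^2}
\frac1{1-\tau\,\xi^m\,u^{\sum_I|e+mq_I|}} .
\label{product}
\end{equation}

Let ${\cal X}$ be the fourfold of Ref.~\cite{IK}. On it
$X_IY_I=\phi_0+q_I\phi_1$ for two free parameters $\phi_0,\phi_1$. The residual
gauge group rotates $X_I$ and $Y_I$ by $e^{\pm i\theta_I}$, with
$\sum_I\theta_I=0$ and $\sum_Iq_I\theta_I\in2\pi\ZZ$. A monomial is invariant
exactly when its degree in $X_I$ minus its degree in $Y_I$ is $e+mq_I$ for some
integers $e,m$. Thus $\CC[{\cal X}]$ is a free module over
$\CC[\phi_0,\phi_1]$, with one generator of degree $\sum_I|e+mq_I|$ for each
$(m,e)$.\footnote{With three or more kinds of fivebranes there are mixed
monomials, such as $Y_1X_3$ for $q=(0,1,2)$, which must be added to the
generators listed in Ref.~\cite{IK}.}

It follows that $H_1/(1-u^2)^2$ is the Hilbert series of ${\cal X}$. For
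$q_I\in\{0,k\}$ it is
\[
\frac1{(1-u^2)^2}\sum_{m,e}\xi^m\,u^{n_A|e|+n_B|e+km|},
\]
the Hilbert series of $\CC^4/\Gamma$. For every $N$, (\ref{product}) says that
$H_N$ is the Hilbert series of the $N$th symmetric product of the subscheme
$\phi_0=\phi_1=0$ of ${\cal X}$. As in Ref.~\cite{CMZ}, the quantization
assumed in Ref.~\cite{IK} is here the integrality of the monopole charge $m$.

\section{Discussion}\label{disc.sec}

We evaluated the branch limit of the index for all admissible elliptic models
and found when the flux sum converges. The result covers every equal-rank
theory and, through the standard duality (\ref{HWmove}), every good theory with
two kinds of fivebranes.

Unlike the fourfold of Ref.~\cite{IK}, the maximal branches depend on the order
of the fivebranes. For equal ranks, $F_b$ is the sum of $|q_J|$ between
consecutive A-branes. For example, when $k\ge2$, (\ref{excess}) shows that the
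coefficient of $u^2$ at $\xi_b=1$ is $4$ for the order AABB and $2$ for ABAB.
Reorderings that include the rank shift (\ref{HWmove}) leave the data
(\ref{closed}) unchanged.

Our derivation identifies Hilbert series, refined by all magnetic fluxes. It
does not determine products of monopole operators, so the isomorphism of
varieties conjectured in Ref.~\cite{MS} is not proved here. We have also not
treated mixed branches or fivebranes with NS5-brane charge greater than one.

With three or more kinds of fivebranes and unequal ranks there are
non-admissible configurations, and some restriction is really needed. Take
$q=(0,2,-2,0)$ and ranks $(1,2,1,0)$, which give the linear quiver
$U(1)_2\times U(2)_{-4}\times U(1)_2$. Condition (A2) holds with $g_j(q)=q/2$,
so (\ref{bound}) applies, but (A1) fails. For $m\ne0$, the sector with fluxes
$(m)$, $(m,0)$, $(m)$ gives $\xi^mu^{4|m|}/(1-u^2)$, times a factor $1-u^2$
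from the middle node. The zero flux sector gives $(1-u^4)/(1-u^2)$, since
$T1=1-u^4$ for $(r,r')=(1,2)$. The sum is
\[
1+u^2+\sum_{m\ne0}\xi^mu^{4|m|}.
\]
At $\xi=1$ it has a simple pole at $u=1$, so it is not the Hilbert series of a
hyperk\"ahler cone. To reach all ${\cal N}=3$ theories with unequal ranks, the
assignment (\ref{weights}) itself will have to be modified.

\end{document}
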